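# Universal drift law for spinor condensate dynamics beyond the single-mode approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin oscillations of a trapped spin-1 Bose-Einstein condensate drift when twice the quadratic Zeeman shift matches the energy of an excited spin mode. We derive this drift in closed form from the three-dimensional coupled Gross-Pitaevskii equations, with a proven error bound. The only small parameter is the ratio $\epsilon$ of the spin and density interaction strengths. The drift is of order $|\epsilon|^{2/3}$ and follows a universal elliptic function up to an error of order $\epsilon$. The resonance line always leans toward larger Zeeman shifts and drops by a factor of four at a critical detuning. For the lowest resonance the bound is uniform down to vanishing interaction strength. The drift therefore stays finite when the spin healing length exceeds the cloud size by an arbitrarily large factor.

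## I. Introduction

Spin mixing in Bose-Einstein condensates (BECs) is commonly described by the single-mode approximation (SMA), in which all Zeeman components share one frozen orbital [1,2]. The usual justification is that the spin healing length $\xi_s$ exceeds the cloud size $R$.

Jie *et al.* found in simulations that the SMA fails near particular values of the quadratic Zeeman shift $q$, where the oscillating $m=0$ population drifts [3]. They estimated these values from effective potentials. The drift and the accompanying density deformations were then observed in $^{23}$Na, in qualitative agreement with simulations [4]. The most complete theory so far is that of Wills, Blume, and Guan [5]. They separated the Bogoliubov spectrum into spin modes and density modes and obtained the resonance conditions. Using coupled-channel equations benchmarked in one dimension, they showed that terms beyond Bogoliubov order matter at long times. To our knowledge, the size, period, and line shape of the drift have been accessible only numerically.

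This work determines all three for the mechanism of Refs. [3,4]. We prove that the Gross-Pitaevskii dynamics reduces to a forced Duffing equation with explicit coefficients and a nonlinear shift that is always positive. The Duffing equation itself, including its cube-root saturation and the jump of its trajectory through the origin, is classical [6–8]. We take the splitting of the wave function by spatial and spin projectors from Ref. [5]. The use of a nearly conserved energy to control fast modes goes back to Ref. [9]. The new elements are the reduction, its coefficients, its uniform error bound, and the consequences for the SMA.

Section II specifies the quench, Sec. III states the results, and Sec. IV proves them. Section V discusses experiments, and Sec. VI concludes.

## II. Quench procedure

We set $\hbar=M=1$ and normalize the spinor $\psi$ to one. After removal of the linear Zeeman term, the mean-field energy is

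$$
H=\int\Big[\tfrac12|\nabla\psi|^2+V|\psi|^2+\tfrac g2|\psi|^4+q|f_z\psi|^2+\tfrac{g\epsilon}{2}|\psi^\dagger\mathbf f\psi|^2\Big]. \tag{1}
$$

Here $V$ is a harmonic trap in up to three dimensions, $\mathbf f$ are the spin-1 matrices, $g=(N-1)g_n>0$, and $\epsilon=g_s/g_n$ has either sign. We write $\delta=|\epsilon|^{1/3}$, $\omega=2|q|$, and $\rho_m=\int|\psi_m|^2$.

Let $\phi$ be the scalar ground state for coupling $g$, with chemical potential $\mu$. It is unique and positive [10]. The interaction energies are $c_n=g\int\phi^4$ and $c_s=\epsilon c_n$.

The norm of the space $\Sigma^k$ is $\|(-\frac12\nabla^2+V)^{k/2}\psi\|_2$. The initial state is

$$
\psi(0)=\phi\,\zeta+O(\epsilon)\quad\text{in }\Sigma^1,
$$

where $\zeta$ is any unit spinor. This includes the preparation of Ref. [4], in which a polarized ground state with coupling $g(1+\epsilon)$ is rotated by a radio-frequency pulse. For $|\epsilon|<1$ the quartic energy is positive. Standard theory then gives a unique global solution in $\Sigma^1$ that conserves the norm and $H$ [11].

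Spatial symmetries shared by the trap and the initial state are preserved. All functions and spectra below are restricted to that symmetry class, for example to axially symmetric functions that are even in $z$.

We measure the failure of the SMA by

$$
J=1-\lambda_{\max}(\varrho),\qquad \varrho=\int\psi\psi^\dagger .
$$

By the Schmidt decomposition, $J$ is the squared $L^2$ distance from $\psi$ to the nearest product of an orbital and a spinor. The orbital may be arbitrary, so $J>0$ also excludes a description by a common time-dependent orbital.

## III. Theoretical framework and results

### A. Modes and coefficients

Let $Q$ project onto the orthogonal complement of $\phi$, and define

$$
h=-\tfrac12\nabla^2+V+g\phi^2-\mu,\qquad h_+=h+2gQ\phi^2Q. \tag{2}
$$

Then $h\phi=0$. The remaining eigenvalues $0<\Omega_1\le\Omega_2\le\dots$ of $h$ are the spin-mode frequencies. The squared density-mode frequencies $(\Omega^{\rm d}_l)^2$ are the eigenvalues of $h^{1/2}h_+h^{1/2}$ on the range of $Q$.

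Define

$$
\nu=|\psi|^2-\phi^2,\qquad U=g\nu-g\int\phi^2\nu .
$$

Write $\psi_m=e^{-i(\mu+qm^2)t-i\theta}\Psi_m$, with $\dot\theta=g\int\phi^2\nu$ and $\theta(0)=0$. This leaves $J$ and $\rho_m$ unchanged. The Gross-Pitaevskii equations become

$$
i\dot\Psi=(h+U)\Psi+g\epsilon\,G(t,\Psi),\qquad G=\partial\mathcal W/\partial\bar z, \tag{3}
$$

where

$$
\mathcal W(t,z)=\tfrac12(|z_1|^2-|z_{-1}|^2)^2+|z_0|^2(|z_1|^2+|z_{-1}|^2)+2\,\mathrm{Re}\big(e^{-2iqt}\bar z_0^2z_1z_{-1}\big). \tag{4}
$$

Thus $G=\sum_\lambda e^{-i\lambda t}G_\lambda$, with $\lambda=0,\pm\omega$.

Select a nondegenerate spin mode with frequency $\Omega$ and real normalized eigenfunction $\chi$. Put $\sigma=\chi^2-\phi^2$. The nonlinear shift of this mode is

$$
K=2\min_{\eta\perp\phi}\Big[\langle\eta,h\eta\rangle+\tfrac g2\|\sigma+2\phi\eta\|_2^2\Big]=g\langle\sigma,\sigma+2\phi\eta\rangle . \tag{5}
$$

The minimum runs over real functions. From here on $\eta$ denotes the minimizer, which solves

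$$
h\eta+gQ\phi(\sigma+2\phi\eta)=0. \tag{6}
$$

Pairing Eq. (6) with $\eta$ gives the second form in Eq. (5). The first form shows that $K>0$, because it could vanish only if $\eta=0$ and $\chi=\pm\phi$.

The resonant force is the spinor

$$
k=g\epsilon\,\langle\chi,\phi^3\rangle\,(1-\zeta\zeta^\dagger)\,G_\omega(\zeta),\qquad \kappa=|k|. \tag{7}
$$

Let $\rho=|\zeta_0|^2$ and $\mathcal M=|\zeta_1|^2-|\zeta_{-1}|^2$. Equation (4) gives

$$
\frac{\kappa}{g|\epsilon\langle\chi,\phi^3\rangle|}=
\begin{cases}\sqrt{\rho(1-\rho)[(1-\rho)^2-\mathcal M^2]}, & q>0,\\[2pt]
\rho\sqrt{\rho(1-\rho)+\mathcal M^2}, & q<0.\end{cases} \tag{8}
$$

These coefficients define an amplitude, a rate, and a scaled detuning:

$$
J_0=(\kappa/K)^{2/3},\qquad \Gamma=KJ_0,\qquad D=(\omega-\Omega)/\Gamma . \tag{9}
$$

For $\kappa\neq0$, $J_0$ is of order $\delta^2$ and $\Gamma$ is of order $g\delta^2$.

### B. Drift law

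Let $\alpha(\tau)$ solve

$$
i\alpha'=(|\alpha|^2-D)\alpha+1,\qquad \alpha(0)=0, \tag{10}
$$

and put $y=|\alpha|^2$. The conserved quantity $y^2/2-Dy+2\,\mathrm{Re}\,\alpha$ vanishes, and $y'=-2\,\mathrm{Im}\,\alpha$. Hence

$$
y'^2=4y-y^2(y-2D)^2/4 .
$$

The substitution $1/y=\wp+D^2/12$ turns this into the Weierstrass equation, so

$$
y(\tau)=\frac1{\wp(\tau;g_2,g_3)+D^2/12},\qquad g_2=\frac{D^4}{12}-D,\quad g_3=\frac{D^6}{216}-\frac{D^3}{12}+\frac14 . \tag{11}
$$

**Theorem.** Fix $\zeta$ and $T,D_0>0$. Let $\Omega$ be nondegenerate and $\kappa\ne0$. Assume one of the following.

(a) $\Omega=\Omega_1$.

(b) $\Omega=\Omega_j$ with $j>1$, the initial error is $O(\epsilon)$ in $\Sigma^3$, and two nonresonance conditions hold:

- None of $\Omega,2\Omega,3\Omega$ equals any $\Omega_l^{\rm d}$ or $|\Omega_l-\Omega|$.
- No $\Omega-\Omega_n$ with $n<j$ equals any $\Omega_l^{\rm d}$, or any $\Omega_l-\Omega$ with $l>j$.

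Then for sufficiently small $|\epsilon|$, all $|D|\le D_0$, and $0\le\Gamma t\le T$,

$$
J(t)=J_0\,y(\Gamma t)+O(\epsilon), \tag{12}
$$

$$
\rho_0(t)-\rho_0(0)=2\,\mathrm{sgn}(q)\,J_0\,y(\Gamma t)+O(\epsilon), \tag{13}
$$

$$
\Psi=\phi\,s(t)+e^{-i\omega t}\sqrt{J_0}\,\alpha(\Gamma t)\,\chi\,k/\kappa+O(\delta^2). \tag{14}
$$

The error in Eq. (14) is measured in $\Sigma^1$, and $s=\zeta+O(\delta)$ is a unit spinor.

In case (a), let $I\subset[0,\infty)$ be a compact interval of $g$ values on which $\Omega_1$ is nondegenerate and $\langle\chi,\phi^3\rangle\neq0$. The interval may contain $0$. All constants, including the threshold for $|\epsilon|$, are uniform for positive $g\in I$.

Case (a) needs no nonresonance condition, and case (b) needs only finitely many. At these values of $q$ the ordinary SMA oscillations have amplitude $O(\epsilon)$. The drift is thus parametrically larger than the oscillations it carries.

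For a spherical trap and radial states, the assumptions on the mode in case (a) hold for every $g$. The radial eigenvalues are simple, and $\chi$ has one node $r_0$. Since $\phi$ is radially decreasing [10], the integrand of

$$
\langle\chi,\phi^3\rangle=\int\phi\chi\,[\phi^2-\phi(r_0)^2]
$$

has a single sign. Section V treats an axially symmetric example.

### C. Line shape

The maximal drift is $2J_0y_{\max}+O(\epsilon)$, where $y_{\max}$ is the smallest positive root of

$$
y\,(y-2D)^2=16 . \tag{15}
$$

This root has the following properties:

- For large $|D|$, $y_{\max}\simeq4/D^2$, which is the linear response.
- At $D=0$, $y_{\max}=2^{4/3}$. The drift period is $2^{2/3}B(\frac16,\frac12)/(3\Gamma)\approx3.86/\Gamma$, with $B$ the beta function.
- $y_{\max}$ increases up to $D_c=3\times2^{-1/3}\approx2.38$, where it reaches $2^{8/3}$.
- At $D_c$, Eq. (15) acquires the double root $2^{2/3}$. The period diverges and $y_{\max}$ drops by a factor of four.

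Because $K>0$, the peak and the drop lie above $|q|=\Omega/2$ for either sign of $g_s$. The drop is a statement about small $|\epsilon|$ at fixed $D\ne D_c$, with $T$ at least half a period. At fixed $\epsilon$ and $t$ the solution depends continuously on $q$.

### D. Exact bound on the drift direction

Define $E=\langle\Psi,h\Psi\rangle+\frac g2\|\nu\|_2^2$ and $W=\int\mathcal W(t,\Psi)$. Completing the square in Eq. (1) gives $H=E+g\epsilon W-q\rho_0+\text{const}$. With $\Delta$ denoting the change since $t=0$,

$$
q\,\Delta\rho_0=\Delta E+g\epsilon\,\Delta W . \tag{16}
$$

Take $q,\epsilon>0$. Let the initial state be $\zeta$ times the ground state for coupling $g$ or $g(1+\epsilon)$. Then $E(0)+g\epsilon W(0)\le c_s/2$, by the variational principle in the second case. Moreover $W\ge0$ and $E\ge\Omega_1\|Q\Psi\|_2^2\ge\Omega_1J$. Therefore

$$
\rho_0(t)\ \ge\ \rho_0(0)-\frac{c_s}{2q}+\frac{\Omega_1}{q}\,J(t) \tag{17}
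$$

for all times, with no smallness assumption. Spatial spin structure thus raises the lower bound on $\rho_0$.

## IV. Derivation of the drift law

In this section $\|\cdot\|$ is the $\Sigma^1$ norm, which controls the $L^p$ norms for $2\le p\le6$. Energy conservation bounds $\|\Psi\|$ and hence $\|G\|_2$. Remainders in equations of motion are measured in $L^2$, and $t\le C/(g\delta^2)$. Constants may depend on $T$ and $D_0$. The functions $\phi,\chi,\eta$ are smooth, decay rapidly, and depend continuously on $g\ge0$.

### A. Decomposition

The operator $h+U$ acts identically on all components and does not change $\varrho=\int\Psi\Psi^\dagger$. Let $\Pi_*$ project onto the complement of the leading eigenvector of $\varrho$. While $J<1/2$, the Hellmann-Feynman formula gives

$$
\dot J=2g\epsilon\,\mathrm{Im}\int(\Pi_*\Psi)^\dagger G . \tag{18}
$$

Thus $|\dot J|\le Cg|\epsilon|\sqrt J$. Since $J(0)=O(\epsilon^2)$, we have $J=O(\delta^2)$ on the whole time interval.

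Set $c=\int\phi\Psi$, $s=c/|c|$, and $\Pi=1-ss^\dagger$. Decompose

$$
\Psi=(|c|\phi+u)\,s+w,\qquad w=\Pi\Psi=a\chi+v,\qquad u=|a|^2\eta+X+iY. \tag{19}
$$

Here $u\perp\phi$ and $v\perp\phi,\chi$, while $X$ and $Y$ are real. Put

$$
A=e^{i\omega t}a,\qquad \beta(t)=\delta^2+\sup_{t'\le t}(\|u\|+\|v\|).
$$

We work on the maximal interval on which $\beta\le\delta^{3/2}$ and $\|w\|_2\le1/2$. Both bounds will be improved, so by continuity they hold up to $t=T/\Gamma$.

With respect to $s$ and its complement, $\varrho$ has the blocks $s^\dagger\varrho s=1-\|w\|_2^2$, $\Pi\varrho\Pi\le\|w\|_2^2$, and $\Pi\varrho s=\int w\bar u$. The diagonal blocks are separated by at least $1/2$. Hence

$$
\|w\|_2^2(1-C\beta^2)\le J\le\|w\|_2^2,\qquad \Pi_*=\Pi+O(\|w\|_2\beta). \tag{20}
$$

It follows that $|a|$ and $\|w\|$ are $O(\delta)$, which improves the second bound. Using $|c|^2=1-|a|^2+O(\beta^2)$ and $\beta^2\le\delta\beta$, we find in $L^2\cap L^3$

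$$
\nu=|a|^2(\sigma+2\phi\eta)+2\phi X+O(\delta\beta). \tag{21}
$$

Since $\int\phi^2U=0$, Eq. (3) gives the exact equations

$$
\begin{aligned}
i\dot c&=\textstyle\int\phi\,UQ\Psi+g\epsilon\int\phi\,G,\\
i\dot u&=hu+QU(|c|\phi+u)+g\epsilon\,Qs^\dagger G+i\dot s^\dagger Q\Psi,\\
i\dot w&=hw+QUw+g\epsilon\,Q\Pi G+i\dot\Pi\,Q\Psi .
\end{aligned} \tag{22}
$$

Now use $U=O(g\beta)$, $Q\Psi=O(\delta)$, $|\epsilon|\le\delta\beta$, and $\omega-\Omega=O(g\delta^2)$. The first and third equations give

$$
\dot s=O(g\delta\beta),\qquad \dot A=O(g\delta\beta),\qquad i\dot v=hv+O(g\delta\beta). \tag{23}
$$

In the second equation, the terms proportional to $|a|^2$ cancel by Eq. (6). This leaves

$$
\dot X=hY+O(g\delta\beta),\qquad \dot Y=-h_+X+O(g\delta\beta). \tag{24}
$$

The next two subsections show that $\beta=O(\delta^2)$.

### B. Lowest resonance

**Lemma.** Assume case (a). Let $p$ be a real function with $\|p\|_2\le C$, and let $|\lambda|\le\omega$. Let $b(t)$ satisfy $|b|\le b_0$ and $|\dot b|\le Cg\delta b_0$. Then

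$$
g\int_0^t b\,e^{i\lambda t'}\langle p,X\rangle\,dt'=O(b_0\beta/\delta). \tag{25}
$$

The same estimate holds with $v$ in place of $X$.

*Proof.* On the range of $Q$ we have $h_+\ge\Omega+c_1g$, with a uniform $c_1>0$. Indeed, the lowest eigenfunction of $h_+$ has bounded energy. A fixed ball therefore holds half of its weight, and $\phi$ is bounded below on that ball.

Since $h^{-1}\le1/\Omega$ and $\omega=\Omega+O(g\delta^2)$, it follows that $h_+-\lambda^2h^{-1}\ge c_1g/2$ for small $\delta$. So $\ell=(h_+-\lambda^2h^{-1})^{-1}Qp$ has $\|\ell\|_2\le C/g$. Equation (24) yields

$$
\frac d{dt}\Big\{e^{i\lambda t}\big[\langle\ell,Y\rangle-i\lambda\langle h^{-1}\ell,X\rangle\big]\Big\}=-e^{i\lambda t}\langle p,X\rangle+O(\delta\beta).
$$

The braces are $O(\beta/g)$. Integration by parts bounds the left side of Eq. (25) by $Cb_0(\beta+g\delta\beta t)=O(b_0\beta/\delta)$.

For $v$, note that $h-\lambda\ge\Omega_2-\omega$ on the complement of $\phi$ and $\chi$. Let $\ell$ be $(h-\lambda)^{-1}$ applied to the projection of $p$ onto that complement. By Eq. (23),

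$$
\frac d{dt}\big[e^{i\lambda t}\langle\ell,v\rangle\big]=-ie^{i\lambda t}\langle p,v\rangle+O(g\delta\beta),
$$

and we integrate by parts again. ∎

We now show that $E-\omega J$ is nearly conserved. At fixed $t$, define

$$
\widetilde W(\vartheta)=\int\mathcal W\big(t+\vartheta,\ (|c|\phi+u)s+e^{-i\omega\vartheta}w\big).
$$

Then $\widetilde W'(0)=\partial_tW-2\omega\,\mathrm{Im}\int w^\dagger G$, where $\partial_t$ acts only on the explicit time dependence. Equations (3) and (4) give $q\dot\rho_0=g\epsilon\,\partial_tW$. Combining this with Eqs. (16), (18), and (20), we obtain

$$
\frac d{dt}\big(E-\omega J+g\epsilon W\big)=g\epsilon\big[\widetilde W'(0)+O(\delta\beta)\big]. \tag{26}
$$

Introduce the smooth function

$$
W_2(t,s,A)=\int\mathcal W\Big(t,\ \big[\sqrt{1-|A|^2}\,\phi+|A|^2\eta\big]s+e^{-i\omega t}A\chi\Big).
$$

Expansion in $X$, $Y$, and $v$ gives

$$
\begin{aligned}
\widetilde W(\vartheta)={}&W_2(t+\vartheta,s,A)+4\,\mathcal W(t+\vartheta,s)\langle\phi^3,X\rangle\\
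&+2\,\mathrm{Re}\big[e^{-i\omega\vartheta}G(t+\vartheta,s)^\dagger\langle\phi^3,v\rangle\big]+O(\delta\beta).
\end{aligned} \tag{27}
$$

The remainder is a trigonometric polynomial of bounded degree in $\omega\vartheta$, so its derivative obeys the same bound.

Differentiate Eq. (27) at $\vartheta=0$. By Eq. (23), the first term becomes $dW_2/dt+O(g\delta\beta)$. The other two become sums of terms covered by the Lemma, with $\lambda=0,\pm\omega$ and with $b$ a polynomial in $s$ and $\bar s$. Therefore

$$
g\int_0^t\widetilde W'(0)\,dt'=g\,\Delta W_2+O(\beta/\delta).
$$

Equation (27) also gives $W=W_2+O(\beta)$. The terms $\Delta W$ and $\Delta W_2$ thus cancel to this accuracy in the integral of Eq. (26), and

$$
\Delta(E-\omega J)=O(\delta^2\beta). \tag{28}
$$

On the other hand, $J\le|a|^2+\|v\|_2^2$ implies

$$
E-\Omega J\ \ge\ \langle u,hu\rangle+\langle v,(h-\Omega)v\rangle\ \ge\ c_2(\|u\|^2+\|v\|^2), \tag{29}
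$$

with a uniform $c_2>0$, because $\Omega$ is the lowest frequency and is nondegenerate. The quantities $(\omega-\Omega)J$, $E(0)$, and $J(0)$ are all $O(\delta^4)$. Equations (28) and (29) now give $\beta^2\le C\delta^2\beta$. Hence $\beta=O(\delta^2)$, uniformly in $g$.

### C. Higher resonances

In case (b), Eq. (29) fails for the modes below $\Omega$, so we estimate the remainder directly. Here $g$ is fixed. We use $\Sigma^3$, which is closed under multiplication, so the solution stays in $\Sigma^3$ as long as its norm is bounded.

Put $\tilde v=e^{i\omega t}v$ and $Z=(X,Y,\tilde v)$. Assume provisionally that $\|Z\|_{\Sigma^3}\le\delta^2$. Then $\beta=O(\delta^2)$, and $\dot s$ and $\dot A$ are $O(\delta^3)$.

The part of $\nu$ that is linear in $Z$ is $2\phi X+2\chi\,\mathrm{Re}(A^\dagger\tilde v)$, up to $O(\delta^2\|Z\|_{\Sigma^3})$. Expanding Eq. (22) about $Z=0$ gives, in $\Sigma^3$,

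$$
\dot Z=\mathcal L_AZ+\sum_{|n|\le3}e^{-in\omega t}F_n(s,A)+O\big(\delta^2\|Z\|_{\Sigma^3}+\delta^5\big). \tag{30}
$$

The linear system $\dot Z=\mathcal L_AZ$ reads

$$
\dot X=hY,\qquad \dot Y=-h_+X-2gQ\phi\chi\,\mathrm{Re}(A^\dagger\tilde v),\qquad i\dot{\tilde v}=(h-\Omega)\tilde v+2gQ'\phi\chi XA,
$$

where $Q'$ projects off $\phi$ and $\chi$. It is defined for all three-component $\tilde v$, without the constraint $s^\dagger\tilde v=0$.

The $F_n$ collect the source terms of orders $\delta^3$ and $\delta^4$. Terms of order $\delta^2$ cancel by Eq. (6). Their spin-dependent parts are at most linear in $A$ and contain harmonics up to $2\omega$. The factor $e^{i\omega t}$ in $\tilde v$ raises this to $3\omega$. Each $F_n$ is a polynomial in $s$, $A$, and their conjugates, with $F_n=O(\delta^3)$ and $\dot F_n=O(\delta^5)$.

The operator $\mathcal L_0$ has the eigenvalues $\pm i\Omega_l^{\rm d}$ and $\pm i(\Omega_l-\Omega)$ with $l\ne j$. The difference $\mathcal L_A-\mathcal L_0$ is bounded and $O(\delta)$. By nondegeneracy and the first nonresonance condition, $\mathcal L_A+in\omega$ has a bounded inverse for $|n|\le3$. The corrected remainder

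$$
Z'=Z+\sum_ne^{-in\omega t}(\mathcal L_A+in\omega)^{-1}F_n=Z+O(\delta^3)
$$

then satisfies

$$
\dot Z'=\mathcal L_AZ'+O\big(\delta^2\|Z'\|_{\Sigma^3}+\delta^5\big). \tag{31}
$$

For frozen $A$, the linear flow conserves its Hamiltonian

$$
\mathcal H_A(Z)=\langle X,h_+X\rangle+\langle Y,hY\rangle+\langle\tilde v,(h-\Omega)\tilde v\rangle+4g\langle\phi\chi X,\mathrm{Re}\,A^\dagger\tilde v\rangle .
$$

At $A=0$ this form is negative on the finitely many spin modes below $\Omega$ and positive on the rest. The second nonresonance condition isolates the eigenvalues of the negative modes. Their spectral projector therefore continues smoothly to a projector $P_A$ that commutes with $\mathcal L_A$. The form

$$
\mathcal N_A(Z)=\mathcal H_A\big((1-P_A)\mathcal L_AZ\big)-\mathcal H_A\big(P_A\mathcal L_AZ\big)
$$

is conserved by the frozen flow. It is equivalent to $\|Z\|_{\Sigma^3}^2$ at $A=0$ and is Lipschitz in $A$, so the equivalence persists for small $A$.

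Using $\dot A=O(\delta^3)$ and Eq. (31), we find for $\mathcal N=\mathcal N_A(Z')$

$$
\frac d{dt}\sqrt{\mathcal N}\le C\big(\delta^2\sqrt{\mathcal N}+\delta^5\big).
$$

Since $Z(0)=O(\delta^3)$, Gronwall's inequality gives $\|Z\|_{\Sigma^3}=O(\delta^3)$ for $t\le T/\Gamma$. This improves the provisional bound and proves $\beta=O(\delta^2)$.

### D. Amplitude equation

In both cases, Eq. (23) now gives $s=\zeta+O(\delta)$. Equations (5) and (21) give

$$
\langle\chi^2,U\rangle=g\langle\sigma,\nu\rangle=K|A|^2+2g\langle\sigma\phi,X\rangle+O(g\delta^3).
$$

Projecting the last of Eqs. (22) onto $\chi$, we obtain

$$
i\dot A=(\Omega-\omega+K|A|^2)A+k+2g\langle\sigma\phi,X\rangle A+\sum_{\lambda\ne\omega}e^{i(\omega-\lambda)t}k_\lambda+O(g\delta^4). \tag{32}
$$

The constant spinors $k_\lambda=O(g\epsilon)$ are defined by Eq. (7) with $G_\lambda$ in place of $G_\omega$.

The time integral of each of the last three terms is $O(\delta^2)$:

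- For the $X$ term, use the Lemma with $\lambda=0$, $b=A$, and $b_0=C\delta$ in case (a). In case (b), use $X=O(\delta^3)$.
- The oscillating sum integrates to $O(g\epsilon)$.
- The remainder integrates to $O(g\delta^4t)=O(\delta^2)$.

Without these terms, Eq. (32) is solved by $\sqrt{J_0}\,\alpha(\Gamma t)\,k/\kappa$. The remaining vector field has Lipschitz constant $O(g\delta^2)$ for $|A|=O(\delta)$, and $A(0)=O(\epsilon)$. Gronwall's inequality therefore gives

$$
A=\sqrt{J_0}\,\alpha(\Gamma t)\,k/\kappa+O(\delta^2),
$$

which is Eq. (14).

Equation (20) gives $J=|A|^2+O(\delta^4)$ and hence Eq. (12). Finally, $E=\Omega|A|^2+O(\delta^4)$ and $\Omega=2|q|+O(\delta^2)$. Equation (16) then gives Eq. (13). ∎

Case (a) extends to any integer spin $f$ whose spin-dependent couplings are all proportional to $g\epsilon$. Its proof uses only that the frequencies of the quartic form $\mathcal W$ are multiples of $2q$ bounded by $\omega$. One takes $\omega=2f^2|q|$, defines $k$ by Eq. (7), and replaces $\rho_0$ by $-\langle f_z^2\rangle$ in Eq. (16). The drift is then $\Delta\langle f_z^2\rangle=-2f^2\,\mathrm{sgn}(q)J_0y+O(\epsilon)$.

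## V. Experimental implications

Consider the geometry and initial state modeled in Ref. [4]: an axially symmetric trap with $\omega_z>\omega_\rho$, populations $(\frac14,\frac12,\frac14)$, and $q>0$. At $g=0$ the lowest mode in the symmetry class is nondegenerate, with

$$
\Omega=2\omega_\rho,\qquad \chi=(1-x)\phi,\qquad x=\omega_\rho r_\perp^2 .
$$

In the weight $\phi^4$, the moments of $x$ are $n!/2^n$. Hence

$$
\langle\chi,\phi^3\rangle=\tfrac12\int\phi^4,\qquad \int\sigma^2=\int(x^2-2x)^2\phi^4=\tfrac12\int\phi^4 .
$$

Case (a) therefore applies on an interval $[0,g_0]$. As $g\to0$, we have $\eta\to0$, $K/c_n\to1/2$, and $\kappa/|c_s|\to1/8$. Thus $J_0\to(|\epsilon|/4)^{2/3}$, and at $2q=\Omega$ the maximal drift tends to

$$
\max_t\Delta\rho_0=2\,|g_s/g_n|^{2/3}+O(g_s/g_n). \tag{33}
$$

In the same limit, $\xi_s/R\propto g^{-1/2}$ diverges. Reference [4] demonstrated beyond-SMA dynamics for $\xi_s$ comparable to $R$. Equation (33) shows that no value of $\xi_s/R$ removes it. Weakening the interactions narrows the line and slows the drift in proportion to $g$, but the amplitude tends to a constant set by the atomic species. The leading term is $0.056$ for $^{87}$Rb and $0.22$ for $^{23}$Na, using $|g_n/g_s|=215$ and $28.1$ [3].

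The theorem also accounts for features reported in Refs. [3,4]. The drift is upward for $q>0$, and it reverses after half a period. Equation (14) gives the component densities

$$
|\psi_m|^2=|\zeta_m|^2\phi^2+2\phi\chi\,\mathrm{Re}\big(\bar\zeta_me^{-i\omega t}A_m\big)+O(\delta^2).
$$

Since $\zeta^\dagger k=0$, the deformations cancel in the total density at order $\delta$. For $\mathcal M=0$, the $m=0$ and $m=\pm1$ profiles oscillate in antiphase.

Atom-number fluctuations change $\Omega$ and hence $D$. Near $D_c$, similar shots can then have very different drifts. This is a plausible origin of the non-Gaussian histograms of Ref. [4], which we have not tested against the data.

The relative error bound is of order $\delta$, which is $0.17$ for rubidium and $0.33$ for sodium. For sodium, the leading-order peak $2^{7/3}|\epsilon|^{2/3}\approx0.55$ exceeds the available population of $1/2$. Corrections must therefore be substantial near the peak, and we claim no quantitative fit to Ref. [4]. The bound (17) applies at the experimental parameters without such corrections.

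## VI. Conclusions

We have derived the amplitude, period, sign, and line shape of the resonant drift of spin oscillations from the coupled Gross-Pitaevskii equations. The coefficients require only the scalar ground state, one eigenfunction, and one linear equation. The result covers the lowest spin-mode resonance without nonresonance assumptions, and the higher ones under finitely many. It holds for any fixed number of drift periods. Density-mode resonances, resonances at higher multiples of $2q$ [5], and quantum fluctuations are not treated.

For squeezing and interferometry protocols that rely on the SMA, a large spin healing length is not a sufficient safeguard. The detuning $|2|q|-\Omega|$ must also be large compared with the rate $\Gamma$ of Eq. (9).
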